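# Regulating Sommerfeld resonances with a dispersion relation: multi-state systems, long-range absorption and uniform error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sommerfeld enhancement of dark matter annihilation violates unitarity near resonances unless the loss of flux is fed back into the two-body wavefunction. For systems of several coupled states, existing prescriptions assume that the absorption is short-ranged, and they come without an error bound. We show that the correction is determined by a dispersion integral, over a finite energy window, of the standard Sommerfeld matrix and the bound-state wavefunctions at the origin. The resulting cross section is unitary and involves no matching radius or irregular solution. It covers all partial waves, and long-range processes such as radiative capture. We prove a two-sided bound on its relative error that is uniform through every resonance and threshold, and is $O(\alpha^2)$ for hard annihilation with coupling $\alpha$. The remaining corrections form a convergent series. We also show that no prescription built only from the enhancement factor, the hard amplitude and the long-range $S$-matrix at the collision energy can satisfy such a bound.

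## 1 Introduction

A long-range force between dark matter particles can greatly increase their annihilation rate at low velocity [1]. The standard calculation factorizes the cross section as
$$
\sigma v_{\rm rel}\propto\Sigma^\dagger\,\Gamma\,\Sigma ,\tag{1.1}
$$
where $\Gamma$ is the annihilation matrix and $\Sigma$ is the scattering wavefunction at the origin, computed without annihilation. This expression is first order in $\Gamma$. Near a resonance it can exceed the unitarity limit at arbitrarily weak coupling.

Refs. [2, 3] resolved this problem for the $s$-wave. Parikh, Sato and Slatyer [4] treated all partial waves and any number of coupled states. They confined the absorption within a matching radius and used the irregular solution outside it. Flores and Petraki [5–7] resummed a non-local absorptive potential of arbitrary range for a single incoming state. Watanabe [8] obtained a cutoff-independent formula in terms of the long-range phase shift. Cimring and Slatyer [9] showed that these methods agree to leading order when the corrections are large. They also extended Watanabe's formula to multi-state systems, using only the enhancement factor, the hard amplitude and the long-range $S$-matrix.

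Three questions remain. First, the multi-state results exclude long-range absorption, although radiative capture can dominate the width of a resonance with $\ell\ge1$. Second, their accuracy rests on leading-order arguments and numerical comparisons. A small term is not obviously harmless when it appears beside a resonant denominator. Third, Ref. [4] left open how to improve the matching systematically.

We address all three by separating states according to their energy. Only levels near the collision energy $E$ can resonate, and their combined effect is a finite matrix $Z$, the Hilbert transform of the standard Sommerfeld matrix. The rest of the problem is a small Hermitian operator, and we prove that no resonance can amplify it. The outcome is that $\Sigma$ in Eq. 1.1 should be replaced by $(1-iZ\Gamma)^{-1}\Sigma$, with an explicit bound on the relative error.

Our starting point has precedents. The closest is Ref. [6], which gives a spectral representation of the single-state regulator, including bound states, in terms of off-shell inelastic amplitudes. Separating nearby from distant levels is familiar from $R$-matrix theory [10]. Our comparison inequality is of Harnack type, and the hyperbolic geometry behind it is long established in the theory of impedance matching [11]. To our knowledge, the multi-state finite-window formula, its uniform error bound and the obstruction to single-energy prescriptions are new.

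In Sec. 2 we derive the result for one state and compare it with earlier work. We extend it to coupled states in Sec. 3, apply it to the wino in Sec. 4, and conclude in Sec. 5. App. A proves the comparison inequality, and App. B bounds the error parameter.

## 2 The single-state case

We keep all factors in order in this section, so that the equations remain valid for matrices. For an operator, Re and Im denote its Hermitian part and its anti-Hermitian part divided by $i$.

### 2.1 Basics of scattering with absorption

The radial Hamiltonian is $H_0-iW$, where
$$
H_0=\frac1{2\mu}\left(-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}\right)+V(r),\qquad W=B^\dagger B .\tag{2.1}
$$
The potential $V$ contains the Hermitian interactions of all ranges. It is at most as singular as $1/r$ at the origin and may have a Coulomb tail. The bounded operator $B$ maps a wavefunction to its amplitudes for the inelastic final states. It may be non-local, and it is evaluated at the collision energy $E=p^2/2\mu$. We take $E$ to be neither a threshold nor an eigenvalue of $H_0$; our bounds are uniform as such points are approached.

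Let $\Phi(r,E')$ be the solution of $(H_0-E')\Phi=0$ that behaves at the origin as
$$
\varphi_0(r)=r^{\ell+1}/(2\ell+1)!! .
$$
It is an entire function of $E'$. The scattering solution with unit sine-wave normalization is $p\,\Phi\,\Sigma$. Here $\Sigma=p^\ell C_\ell e^{i\delta}$, with $C_\ell^2$ the standard Sommerfeld factor and $\delta$ the phase shift. A normalized bound state has the form $\Phi(r,E_j)c_j$. Completeness of these states [12] gives the kernel of any function of $H_0$:
$$
F(H_0)(r,r')=2\mu\int F(E')\,\Phi(r,E')\,d\rho(E')\,\Phi(r',E')^\dagger ,\tag{2.2}
$$
$$
d\rho(E')=\left[\frac1\pi\,\Sigma(E')\,p'\,\Sigma(E')^\dagger+\frac1{2\mu}\sum_jc_jc_j^\dagger\,\delta(E'-E_j)\right]dE' .\tag{2.3}
$$
The first term is present only above threshold. The measure $\rho$ is built from the quantities that determine the uncorrected annihilation rate and the bound-state decay widths.

We define
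$$
b(E')=\sqrt{2\mu}\,B\,\Phi(\cdot,E'),\qquad b=b(E),\qquad \Gamma=b^\dagger b .\tag{2.4}
$$
We assume that $b(E')$ is finite and smooth in the energy window introduced below. This is automatic if $W$ has finite range, and Sec. 3.2 explains how to relax it.

The full scattering solution obeys $\psi=\Phi\Sigma+i(H_0-E-i0)^{-1}W\psi$. The vector of inelastic amplitudes $x=\sqrt{2\mu}\,B\psi$ therefore satisfies
$$
(1-i\mathcal G)\,x=b\,\Sigma,\qquad \mathcal G=B\,(H_0-E-i0)^{-1}B^\dagger .\tag{2.5}
$$
Dividing the absorption rate $2\|B\psi\|^2$ by the incoming flux $1/(4\mu p)$ gives the absorption probability $4p\|x\|^2$. Thus
$$
\sigma v_{\rm rel}=\mathcal N\,\|x\|^2,\qquad \mathcal N=4\pi s\,(2\ell+1)/\mu ,\tag{2.6}
$$
with $s=2$ for identical particles and $s=1$ otherwise. Setting $\mathcal G=0$ recovers Eq. 1.1.

Eq. 2.2 implies ${\rm Im}\,\mathcal G=b\Sigma\,p\,\Sigma^\dagger b^\dagger\ge0$, so $1-i\mathcal G$ has an inverse of norm at most one. Multiply Eq. 2.5 by $x^\dagger$, take the real part, and put $t=p|x^\dagger b\Sigma|$. This gives $p\|x\|^2\le t-t^2\le1/4$, which is the unitarity limit. Any approximation that preserves ${\rm Im}\,\mathcal G$ therefore respects this limit.

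### 2.2 Separating nearby and distant states

Choose a window $|E'-E|\le\Lambda$, write $\omega=E'-E$, and let $\Pi$ project onto the eigenstates of $H_0$ in the window. We define
$$
Z=\int_{|\omega|\le\Lambda}\frac{d\rho(E')}{E'-E-i0},\qquad D(E')=\frac{b(E')-b}{\omega}.\tag{2.7}
$$
By Eq. 2.2, the window contributes $\int b(E')\,d\rho\,b(E')^\dagger/(\omega-i0)$ to $\mathcal G$. Subtracting $bZb^\dagger$ and using $b=b(E')-\omega D$ cancels the denominator. We obtain the exact decomposition
$$
\mathcal G=bZb^\dagger+K,\tag{2.8}
$$
$$
K=B\,\frac{1-\Pi}{H_0-E}\,B^\dagger+\int_{|\omega|\le\Lambda}\Big[D\,d\rho\;b(E')^\dagger+b(E')\,d\rho\,D^\dagger-\omega\,D\,d\rho\,D^\dagger\Big].
$$
The remainder $K$ is Hermitian and contains no small denominator.

To bound $K$, we use the positivity of $d\rho$. Expanding $Y d\rho\,Y^\dagger\ge0$ with $Y=\Lambda^{-1/2}b(E')\mp\Lambda^{1/2}D$ gives
$$
\pm\big[D\,d\rho\,b(E')^\dagger+b(E')\,d\rho\,D^\dagger\big]\le\Lambda^{-1}b(E')\,d\rho\,b(E')^\dagger+\Lambda\,D\,d\rho\,D^\dagger .
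$$
The first term on the right integrates to $B\Pi B^\dagger/\Lambda$. Hence $\pm K\le\mathcal M$, where
$$
\mathcal M=B\,\frac1{\max(|H_0-E|,\Lambda)}\,B^\dagger+2\Lambda\int_{|\omega|\le\Lambda}D\,d\rho\,D^\dagger .\tag{2.9}
$$
We call $\eta=\|\mathcal M\|\ge\|K\|$ the error parameter.

### 2.3 Obtaining the cross section and its error

Put $L=(1-iK)^{-1}$, which exists because $K$ is Hermitian. Direct substitution shows that Eq. 2.5 is solved by $x=Lb\,\bar\Sigma$, where
$$
\bar\Sigma=(1-Zf)^{-1}\Sigma,\qquad f=i\,b^\dagger L\,b .\tag{2.10}
$$
The inverse exists because $1-iLbZb^\dagger=L(1-i\mathcal G)$ is invertible. Since $L^\dagger L={\rm Re}\,L$, we find
$$
\sigma v_{\rm rel}=\mathcal N\,\bar\Sigma^\dagger({\rm Im}f)\,\bar\Sigma,\qquad
S=S_0\left[1+2i\sqrt p\;\Sigma^\dagger f\,\bar\Sigma\,\sqrt p\right].\tag{2.11}
$$
The second equation is the two-potential formula [12], with $S_0$ the $S$-matrix of $H_0$. Both equations are exact, and hence independent of $\Lambda$.

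Our prescription is to drop $K$, so that $f=i\Gamma$:
$$
\sigma^{(0)}v_{\rm rel}=\mathcal N\,\bar\Sigma^{(0)\dagger}\,\Gamma\,\bar\Sigma^{(0)},\qquad \bar\Sigma^{(0)}=(1-iZ\Gamma)^{-1}\Sigma .\tag{2.12}
$$
This preserves ${\rm Im}\,\mathcal G$ and is therefore unitary. The inequality proved in App. A, applied to Eq. 2.5 with and without $K$, gives our main result:
$$
\boxed{\ \frac1{\mathcal F(\eta)}\le\frac{\sigma}{\sigma^{(0)}}\le\mathcal F(\eta),\qquad \mathcal F(\eta)=\left(\frac\eta2+\sqrt{1+\frac{\eta^2}4}\right)^2=1+\eta+O(\eta^2).\ }\tag{2.13}
$$
The bound does not involve $Z$. It holds at the center of a resonance, in its tails, and when resonances overlap.

The function $\mathcal F$ cannot be improved given only $\|K\|$. For one final state, $K=k$ is a number. When $bZb^\dagger$ approaches a real value $z$, the ratio $\sigma^{(0)}/\sigma$ approaches $[1+(z+k)^2]/(1+z^2)$, whose maximum over $z$ is $\mathcal F(|k|)$.

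For $\eta<1$ the prescription can be improved to any order. Replace $f$ in Eqs. 2.10 and 2.11 by
$$
f_n=i\sum_{j=0}^n b^\dagger(iK)^j\,b ,\tag{2.14}
$$
and call the result $\sigma^{(n)}$. App. A shows that Eq. 2.13 then holds with $\sigma^{(0)}\to\sigma^{(n)}$ and
$$
\eta\to\eta^{n+1}/\sqrt{1-\eta^2}.\tag{2.15}
$$
The terms with $j\ge1$ depend on the distant states and on the shape of $W$, and play the role of matching corrections. Their series converges uniformly through the resonances, whereas the expansion in powers of $Z\Gamma$ diverges there.

### 2.4 Comparison with the literature

At leading order in an absorptive hard amplitude, the earlier prescriptions have the form of Eq. 2.12 with a different real part of $Z$. Ref. [4] obtains this real part from the irregular solution at the matching radius, and the simplified result of Ref. [5] omits it. The formula of Ref. [8], as written in Eq. 2.19 of Ref. [9], corresponds to
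$$
Z_{\rm W}=p\,|\Sigma|^2(\cot\delta+i).\tag{2.16}
$$

Any such choice $Z'$ amounts to dropping $K+b(Z-Z')b^\dagger$. It therefore obeys Eq. 2.13 with $\eta$ replaced by $\eta+\|b(Z-Z')b^\dagger\|$. This makes the leading-order equivalence of Ref. [9] quantitative. That work notes that Eq. 2.16 does not reproduce the regulator for arbitrary parameters. The following examples show that the discrepancy can be unbounded, and that no other function of the same inputs can remove it.

### 2.5 Examples

**A barrier at a node.** Let $W$ vanish outside $r=a$, and let $r_0>a$ be a node of $\Phi(r,E)$. Add $(g/2\mu)\,\delta(r-r_0)$ to $V$, with $g\ge0$. The scattering solution at energy $E$ does not feel this barrier. Thus $\Sigma$, $S_0$, $\Gamma$ and all the short-distance physics are independent of $g$.

The Green's function does change. For $g=0$ it is $G=2\mu\,\Phi(r_<)u_+(r_>)$, where $u_+$ is outgoing and $\Phi'u_+-\Phi u_+'=1$. At the node, $G(r_0,r_0)=0$ and $u_+(r_0)=1/\Phi'(r_0)$. The resolvent identity therefore terminates at first order in $g$:
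$$
\mathcal G\to\mathcal G-g\,bb^\dagger/\Phi'(r_0)^2 .
$$
In terms of the $g=0$ values of $Z$ and $f$, the exact cross section is
$$
\sigma v_{\rm rel}=\frac{\mathcal N\,|\Sigma|^2\,{\rm Im}f}{\left|1-\left[Z-g/\Phi'(r_0)^2\right]f\right|^2}.\tag{2.17}
$$
This is positive at $g=0$ and tends to zero as $g\to\infty$.

A prescription that uses only $\Sigma$, $S_0$ and the hard amplitude at energy $E$ gives the same answer for every $g$. It therefore cannot be accurate to within any fixed factor, however weak the absorption. By contrast, the bound on $\eta$ in Eq. 3.2 below is independent of $g\ge0$, so Eq. 2.12 is accurate for the whole family.

**A narrow resonance with a background phase.** The failure can survive an average over velocities. Consider the Breit–Wigner limit
$$
p|\Sigma|^2=\frac{A}{1+\xi^2},\qquad \cot(\delta-\delta_b)=\xi,\qquad \xi=\frac{E_R-E}{\gamma_{\rm el}/2},
$$
with constant background phase $\delta_b$ and $\gamma_{\rm el}\ll\Lambda$. Eq. 2.7 gives $Z=A/(\xi-i)$. In terms of $h=A\Gamma$, the ratio of inelastic to elastic widths, our absorption probability is
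$$
\frac{4h}{\xi^2+(1+h)^2}.\tag{2.18}
$$
Its integral over $\xi$ is $4\pi h/(1+h)$.

Eq. 2.16 instead gives $4y/[(1+y)^2+y^2\cot^2\delta]$, with $y=h/(1+\xi^2)$. For $\sin\delta_b\ne0$ and $h\to\infty$, set $\xi=\sqrt h\,u$. The integrand is dominated by $\min(1,4/u^2)$, so its integral is asymptotically
$$
\sqrt h\int\frac{4u^2\,du}{(1+u^2)^2+\cot^2\delta_b}=\frac{4\pi\sqrt h}{\sqrt{2+2/|\sin\delta_b|}}.\tag{2.19}
$$
The resonance-integrated rate is overestimated by a factor that grows as $\sqrt h$. This does not conflict with the agreement found in Ref. [9] for near-threshold resonances, where the background phase is small.

## 3 The multi-state case

### 3.1 The regulated Sommerfeld matrix

Now let $V$ be a Hermitian $N\times N$ matrix tending to $\Delta={\rm diag}(\Delta_n)\ge0$ at large $r$. Suppose $M$ states are open, with momenta $p_i=\sqrt{2\mu(E-\Delta_i)}$. The regular solution $\Phi$ is an $N\times N$ matrix that approaches $\varphi_0(r)$ times the identity at the origin.

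The scattering solution with incoming state $i$ is $p_i\Phi\Sigma_i$, where $\Sigma_i$ is a column of the $N\times M$ matrix $\Sigma$. In the notation of Ref. [4], $\Sigma_{ni}=p_n^\ell(\Sigma_{0,\ell})_{ni}$. The $c_j$ are $N$-component vectors.

Eqs. 2.2 and 2.3 hold with $p$ replaced by ${\rm diag}(p_1,\dots,p_M)$, the number of open states depending on $E'$. The sum over $j$ includes any bound states embedded in the continuum. Secs. 2.2 and 2.3 used only these two equations and the positivity of $d\rho$. Eqs. 2.7–2.15 therefore hold for each incoming state, with $Z$, $\Gamma$ and $f$ now $N\times N$ matrices.

We did not need $V$ to be real. The same derivation also covers coupled partial waves and unequal reduced masses. One defines $\rho$ by Eq. 2.2 for any basis of regular solutions that is smooth in $E'$, and adjusts the flux factors.

The bound-state terms in $\rho$ cannot be omitted. Take two states, a diagonal $V$, and one final state coupled to both. Below the second threshold, $\Sigma$ and $S_0$ are independent of $V_{22}$ at every energy. But $\mathcal G$ is now a number, with a pole at each level of $V_{22}$ that couples to $B$, and the exact cross section vanishes there. Closed-channel levels arise, for example, when dark matter has a nearly degenerate charged partner [13].

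### 3.2 Size of the error

We now take a common $\ell$ and $\mu$. Suppose that $V(r)-\Delta\ge-\alpha/r$ for all $r$. Suppose also that $\|V(r)-\Delta\|\le\alpha/r$ within a radius $a$ satisfying
$$
\frac{\mu\alpha a}{\ell+1}+\frac{\mu a^2}{2\ell+3}\big(\|\Delta-E\|+\Lambda\big)\le\frac14 .\tag{3.1}
$$

**Annihilation.** If $W$ acts only within $r<a$, App. B shows that
$$
\eta\le\frac{2\epsilon}{2\ell+1}\left(2+\frac{E+\mu\alpha^2}{\Lambda}\right),\qquad \epsilon=\mu a^2\|W\| .\tag{3.2}
$$
For $\Lambda\ge E+\mu\alpha^2$ this gives $\eta\le6\epsilon/(2\ell+1)$, independently of $N$ and of the positions of the resonances.

Hard annihilation has $a\sim1/\mu$ and $\epsilon=O(\alpha^2)$. The radius $a$ enters only this estimate, and not the prescription. The window can be kept at the scale of the kinetic and binding energies, so it is not an ultraviolet cutoff.

**Long-range absorption.** Suppose instead that $b(E')$ is analytic, with norm at most $b_{\max}$, in the complex disk $|E'-E|\le2\Lambda$. For radiative capture this holds when the final bound states fall off faster than the regular solutions grow. Let $\rho_\Lambda$ be the total weight of $\rho$ in the window. App. B gives
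$$
\eta\le\frac{\|W\|+2b_{\max}^2\|\rho_\Lambda\|}{\Lambda},\qquad
\|\rho_\Lambda\|\le\frac{2(2\ell+3)\,[(2\ell+1)!!]^2}{\mu\,a^{2\ell+3}} .\tag{3.3}
$$
Here $a$ is any radius allowed by Eq. 3.1, and is unrelated to the range of $W$. The second inequality shows that a resonance cannot make $\rho_\Lambda$ large.

For dipole emission with coupling $\alpha_r$, $W$ scales as $\alpha_r\alpha^4\mu$ and $\Lambda$ as $\alpha^2\mu$. At fixed ratios of the other scales to the Bohr scales, Eq. 3.3 gives $\eta=O(\alpha_r\alpha^2)$.

If $b(E')$ varies too quickly for some final state, one can append that state's first-order amplitude as an extra row of $\Sigma$ and of each $c_j$. The corresponding entry of $b$ is then a constant, and contributes nothing to $D$.

**Several processes.** Here $\Gamma$ is the sum of the individual matrices. The positive operator $\mathcal M$ has the individual $\mathcal M$'s as its diagonal blocks, so $\eta$ is at most the sum of the individual error parameters.

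### 3.3 Exclusive cross sections and uncertain inputs

Let $b_X$ be the rows of $b$ belonging to a set $X$ of final states, and put $\Gamma_X=b_X^\dagger b_X$. The exclusive cross section $\sigma_X^{(0)}$ follows by replacing the central $\Gamma$ in Eq. 2.12 with $\Gamma_X$.

Subtracting Eq. 2.5 with and without $K$ gives $x-x^{(0)}=i(1-i\mathcal G)^{-1}Kx^{(0)}$. Therefore
$$
\left|\sqrt{\sigma_X}-\sqrt{\sigma_X^{(0)}}\right|\le\eta\,\sqrt{\sigma^{(0)}} .\tag{3.4}
$$

The same method controls errors in the hard amplitude. Let $f_1$ and $f_2$ have positive-definite imaginary parts. By App. A, their inclusive cross sections obey $\sigma_2\le\mathcal F(\lambda)\sigma_1$, with
$$
\lambda=\left\|({\rm Im}f_2)^{-1/2}(f_1-f_2)({\rm Im}f_1)^{-1/2}\right\| .\tag{3.5}
$$
Errors in the real part are thus measured against the imaginary part. This is expected, since they move a resonance by an amount that must be compared with its width.

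### 3.4 Algorithm for multi-state calculations

> 1. Choose a window $\Lambda$. For annihilation alone, $\Lambda=E+\mu\alpha^2$ suffices.
> 2. Without absorption, compute $\Sigma(E')$ and the bound-state data $E_j,c_j$ in the window.
> 3. With $p'={\rm diag}(p'_i)$ over the states open at $E'$, form
> $$Z=\frac1\pi\int_{|E'-E|\le\Lambda}\frac{\Sigma(E')\,p'\,\Sigma(E')^\dagger}{E'-E-i0}\,dE'+\frac1{2\mu}\sum_{|E_j-E|\le\Lambda}\frac{c_jc_j^\dagger}{E_j-E}.$$
> 4. Compute the first-order matrix $\Gamma_X$ for each inelastic process, and set $\Gamma=\sum_X\Gamma_X$.
> 5. With $\bar\Sigma=(1-iZ\Gamma)^{-1}\Sigma$, the cross section from state $i$ is $\sigma_{i\to X}v_{\rm rel}=\mathcal N\,(\bar\Sigma^\dagger\Gamma_X\bar\Sigma)_{ii}$. Its error is bounded by Eqs. 2.13 and 3.4.

## 4 Application to wino dark matter

For the wino, $\mu=M_\chi/2$ and the two states are $\chi^0\chi^0$ and $\chi^+\chi^-$. The tree-level potential and the $s$-wave annihilation matrix are [1, 4]
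$$
V-\Delta=-\frac{\alpha_W}{r}\begin{pmatrix}0&\sqrt2\,e^{-m_Wr}\\ \sqrt2\,e^{-m_Wr}&s_W^2+c_W^2e^{-m_Zr}\end{pmatrix},\qquad
\Gamma=\frac{\alpha_W^2}{2M_\chi}\begin{pmatrix}1&1/\sqrt2\\1/\sqrt2&3/2\end{pmatrix}.\tag{4.1}
$$
The entries of the first matrix are non-negative and largest at $r=0$, where its norm is 2. We may therefore take $\alpha=2\alpha_W$. The second matrix gives $\|\Gamma\|=\alpha_W^2/M_\chi$.

Model annihilation by a constant matrix $W$ within $a=1/M_\chi$. Then $\Gamma\simeq\frac23\mu a^3W$, up to relative corrections from the distortion of $\Phi$ inside $a$, and so $\epsilon\simeq\frac32\alpha_W^2$. For $\Lambda=E+2\alpha_W^2M_\chi$, the left side of Eq. 3.1 is close to $\alpha_W$ at non-relativistic energies. Eq. 3.2 yields
$$
\eta\lesssim9\,\alpha_W^2\simeq0.01 .\tag{4.2}
$$

In this model the regulated cross section is accurate to about one percent for every heavy wino mass. This includes the zero-energy resonances and the infinite series of Coulomb resonances below the chargino threshold. Velocity averages inherit the bound. It concerns the unitarization of a given Hamiltonian; loop corrections to $V$ move the resonances [4] and must be included in $H_0$.

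For $\ell=1$ the wino has narrow peaks at finite velocity [14], which Ref. [4] regulated using annihilation alone. The same states can also emit a photon and be captured into an $s$-wave bound state [15]. Our algorithm treats both processes together.

For an isolated peak with negligible background, $Z=vv^\dagger/(\xi-i)$ for some vector $v$, and $\Sigma\propto v$. With $h_X=v^\dagger\Gamma_Xv$, the annihilation probability is
$$
\frac{4h_{\rm ann}}{\xi^2+(1+h_{\rm ann}+h_{\rm cap})^2}.\tag{4.3}
$$
Power counting gives widths of order $\alpha_W^7M_\chi$ for $p$-wave annihilation and $\alpha_{\rm em}\alpha_W^4M_\chi$ for capture. This suggests $h_{\rm cap}\gg h_{\rm ann}$, so that capture would set the height of these peaks. This last statement is an estimate, as we have not evaluated the coefficients.

## 5 Conclusions

We have expressed the regulated Sommerfeld enhancement in terms of the standard enhancement matrix and the bound-state wavefunctions in a finite energy window. The result covers any partial wave and any number of coupled states. It drops the assumption of Refs. [4, 9] that the absorption is much shorter-ranged than the potential. Its relative error is bounded uniformly through resonances, and the remaining corrections form a convergent series.

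Information beyond the collision energy is a real cost, since narrow peaks in the window must be resolved. Sec. 2.5 shows that the enhancement factor and $S$-matrix at one energy cannot replace it.

Our bounds are statements about the non-relativistic Hamiltonian with bounded absorption. They do not cover decay of the separated constituents, or the accuracy with which that Hamiltonian represents the underlying field theory.

## Appendix A: Comparing two absorptive problems

Let $\mathcal G$ be bounded with ${\rm Im}\,\mathcal G\ge0$. Let $A_1,A_2$ be bounded, with $R_j={\rm Re}\,A_j$ positive and boundedly invertible. For a source $w$, define
$$
u_j=(A_j-i\mathcal G)^{-1}w,\qquad \lambda=\big\|R_2^{-1/2}(A_1-A_2)R_1^{-1/2}\big\| .
$$
We will show that
$$
u_2^\dagger R_2u_2\le\mathcal F(\lambda)\;u_1^\dagger R_1u_1 .\tag{A.1}
$$

Subtract $i\,{\rm Im}A_2$ from both $A_j$ and absorb it into the Hermitian part of $\mathcal G$. Then multiply the operators by $R_2^{-1/2}$ on both sides, rescaling $u_j$ and $w$ accordingly. These steps preserve $\lambda$ and both sides of Eq. A.1, so we may assume $A_2=1$.

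For any vector $u$,
$$
\|(1-i\mathcal G)u\|^2-\|(1+i\mathcal G)u\|^2=4\,u^\dagger({\rm Im}\,\mathcal G)u\ge0 .
$$
Hence $U=(1+i\mathcal G)(1-i\mathcal G)^{-1}$ has norm at most one. Since $(1-i\mathcal G)^{-1}=(1+U)/2$,
$$
u_2=(1-i\mathcal G)^{-1}(A_1-i\mathcal G)u_1=\tfrac12(A_1+1)u_1+\tfrac12U(A_1-1)u_1 .
$$
Put $n^2=u_1^\dagger R_1u_1$. Then $\|(A_1-1)u_1\|\le\lambda n$, and
$$
\|(A_1+1)u_1\|^2=\|(A_1-1)u_1\|^2+4n^2\le(\lambda^2+4)n^2 .
$$
The triangle inequality gives $\|u_2\|\le\frac12\big(\lambda+\sqrt{\lambda^2+4}\big)n$, which is Eq. A.1.

**Eq. 2.13.** Use $bZb^\dagger$ for $\mathcal G$ and $b\Sigma$ for $w$. Take the pair $A=1$ and $A=1-iK$, in both orders. Then $R_j=1$ and $\lambda=\|K\|\le\eta$.

**Eq. 2.15.** Use the same $\mathcal G$ and $w$, with the pair $L^{-1}$ and $L_n^{-1}$, where $L_n=\sum_{j\le n}(iK)^j$. For the second member, $u=L_nb(1-Zf_n)^{-1}\Sigma$, and $\mathcal N u^\dagger Ru=\sigma^{(n)}v_{\rm rel}$. Both operators are functions of $K$, so we can work at a spectral value $k$. There
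$$
|L-L_n|=\frac{|k|^{n+1}}{\sqrt{1+k^2}},\qquad {\rm Re}\,L=\frac1{1+k^2},\qquad {\rm Re}\,L_n\ge1-k^2 .
$$
It follows that
$$
\lambda=\sup_k\frac{|L-L_n|}{\sqrt{{\rm Re}L\;{\rm Re}L_n}}\le\frac{\eta^{n+1}}{\sqrt{1-\eta^2}} .
$$

**Eq. 3.5.** Take $\mathcal G=Z$, $w=\Sigma$ and $A_j=if_j^{-1}$. Then $u_j=-if_j\bar\Sigma_j$, and
$$
R_j=f_j^{-\dagger}({\rm Im}f_j)f_j^{-1}=f_j^{-1}({\rm Im}f_j)f_j^{-\dagger}.
$$
Use the first form for $R_1$ and the second for $R_2$. The identity $f_2(f_1^{-1}-f_2^{-1})f_1=f_2-f_1$ then gives the stated $\lambda$.

## Appendix B: Bounds on the error parameter

### B.1 The first term of $\mathcal M$

Let $T=H_0-V$, and let $\chi_a$ restrict to $r<a$. The kernel of $T^{-1}$ is $2\mu\,r_<^{\ell+1}r_>^{-\ell}/(2\ell+1)$. In each channel, the norm of the positive operator $\chi_aT^{-1}\chi_a$ is at most its trace, $\mu a^2/(2\ell+1)$. Hence $\chi_a\le\mu a^2T/(2\ell+1)$.

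The hydrogen ground-state energy for mass $2\mu$ gives $T/2-\alpha/r\ge-\mu\alpha^2$. Thus $T\le2(H_0+\mu\alpha^2)$, and for absorption within $a$,
$$
W\le\|W\|\chi_a\le\frac{2\epsilon}{2\ell+1}\,(H_0+\mu\alpha^2).
$$
Multiply on both sides by $\max(|H_0-E|,\Lambda)^{-1/2}$ and use $\|YY^\dagger\|=\|Y^\dagger Y\|$. The first term of Eq. 2.9 then has norm at most
$$
\frac{2\epsilon}{2\ell+1}\left(1+\frac{E+\mu\alpha^2}\Lambda\right).\tag{B.1}
$$

### B.2 The second term of $\mathcal M$

Write $\hat u=u/\varphi_0$. A regular solution of $(H_0-E)u=J$ satisfies
$$
\hat u(r)=\hat u(0)+\int_0^r k(r,r')\big[(V-E)\hat u-\hat J\big](r')\,dr',\tag{B.2}
$$
$$
k(r,r')=\frac{2\mu r'}{2\ell+1}\left[1-(r'/r)^{2\ell+1}\right].
$$
For $r\le a$, direct integration gives
$$
\int_0^rk\,dr'\le\tau\equiv\frac{\mu a^2}{2\ell+3},\qquad
\int_0^rk\,\|V-E\|\,dr'\le q\equiv\frac{\mu\alpha a}{\ell+1}+\tau\|\Delta-E\| .
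$$
Eq. 3.1 states that $\theta\equiv q+\tau\Lambda\le1/4$.

A state in the window has the form $\psi=\sqrt{2\mu}\int\Phi\,d\rho\,g$, with $\|\psi\|^2=\int g^\dagger d\rho\,g$. Let $m$ be the supremum of $|\hat\psi(r)|$ over $r\le a$ and over all such states of unit norm. It is finite because $\hat\Phi$ is continuous and $\rho$ is locally finite.

The state $J=(H_0-E)\psi$ also lies in the window and has norm at most $\Lambda$, so $|\hat J|\le\Lambda m$. Eq. B.2 then gives $|\hat\psi(r)-\hat\psi(0)|\le\theta m$. Normalization implies, for every $r\le a$,
$$
1\ge\|\chi_a\psi\|\ge\|\chi_a\varphi_0\|\,\big(|\hat\psi(r)|-2\theta m\big).
$$
Taking the supremum,
$$
m\,\|\chi_a\varphi_0\|\le\frac1{1-2\theta}\le2 .\tag{B.3}
$$

Next define
$$
\zeta=\sqrt{2\mu}\int\frac{\Phi(E')-\Phi(E)}{E'-E}\,d\rho\;g .
$$
It satisfies $B\zeta=\int D\,d\rho\,g$, together with $(H_0-E)\zeta=\psi$ and $\hat\zeta(0)=0$. By Eq. B.2, $|\hat\zeta|\le\tau m/(1-q)$ on $r\le a$. Eq. B.3 then gives $\|\chi_a\zeta\|\le2\tau/(1-q)$.

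The norm of $\int D\,d\rho\,D^\dagger$ is the supremum of $\|B\zeta\|^2$ over unit states $\psi$. The second term of Eq. 2.9 therefore has norm at most
$$
\frac{8\Lambda\tau^2\|W\|}{(1-q)^2}\le2\tau\|W\|=\frac{2\epsilon}{2\ell+3},\tag{B.4}
$$
where we used $\tau\Lambda\le\frac14-q\le\frac14(1-q)^2$. Adding Eqs. B.1 and B.4 proves Eq. 3.2.

### B.3 Long-range absorption

The first term of Eq. 2.9 is always bounded by $\|W\|/\Lambda$. For the second, expand $b(E')=\sum_nb_n\omega^n$. Cauchy's estimate gives $\|b_n\|\le b_{\max}/(2\Lambda)^n$. For $g$ of unit norm, the Cauchy–Schwarz inequality then yields
$$
\Big\|\int D\,d\rho\,g\Big\|\le\sum_{n\ge1}\|b_n\|\,\Lambda^{n-1}\|\rho_\Lambda\|^{1/2}\le\frac{b_{\max}\|\rho_\Lambda\|^{1/2}}\Lambda .
$$
This proves the first part of Eq. 3.3.

Finally, $\hat\psi(0)=\sqrt{2\mu}\int d\rho\,g$, so $2\mu\|\rho_\Lambda\|=\sup|\hat\psi(0)|^2\le m^2$. Eq. B.3 did not involve $W$, and inserting it proves the second part.
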